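\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\Proofof}[1]{\noindent\textbf{Proof of #1. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{On the Logarithm in the Stein Factor for\\ Compound Poisson Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a compound Poisson distribution with $l\lambda_l$ nonincreasing, Barbour, Chen and Loh (1992) bounded the total variation Stein factor by $(1+o(1))\mu^{-1}\log\mu$, where $\mu=\lambda_1-2\lambda_2$. We show that the logarithm cannot be removed, and we find its exact coefficient: the worst case is asymptotic to $\frac23\sqrt{2/(\pi e)}\,\mu^{-1}\log\mu$. More generally, among distributions with variance at most $R\mu$, it is asymptotic to $\sqrt{2/(\pi e)}\,\mu^{-1}\log\min(R,\mu^{2/3})$ when $R$ and $\mu$ tend to infinity. The proof uses several forms of the Stein operator, all obtained from the probability generating function, and a perturbation argument that needs no smallness condition.

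\medskip
\noindent\emph{Keywords:} compound Poisson distribution, perturbation, probability generating function, Stein factor, Stein's method, total variation.

\medskip
\noindent\emph{MSC 2020:} Primary 60F05; Secondary 62E17, 60J27.
\end{abstract}

\section{Introduction}

Stein's method for compound Poisson approximation was introduced by Barbour, Chen and Loh (1992). It is a standard tool for counting rare events that occur in clusters; see Barbour and Chryssaphinou (2001) for a survey with applications. Its accuracy depends on bounds for the solution of the Stein equation, called Stein factors. These are much less well understood than in the Poisson case. In this paper, we determine the worst-case total variation Stein factor under the monotonicity condition of Barbour, Chen and Loh.

We first recall the procedure. Let $\lambda_l\ge0$, $l\ge1$, and let $\pi$ be the distribution on $\Zp=\{0,1,\dots\}$ with probability generating function (PGF)
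\[
G(z)=\exp\Big\{\sum_{l\ge1}\lambda_l(z^l-1)\Big\}.
\]
Put $c_l=l\lambda_l$. The mean $m=\sum_lc_l$ is assumed finite, and the variance is $v=\sum_llc_l\le\infty$. For bounded $f$, the Stein equation
\begin{equation}\label{stein}
(\A g)(j):=\sum_{l\ge1}c_lg(j+l)-jg(j)=f(j)-\pi(f),\qquad j\in\Zp,
\end{equation}
has a unique bounded solution $g_f$ on $\{1,2,\dots\}$. Write $\Delta g(j)=g(j+1)-g(j)$, and let $\|\cdot\|$ be the supremum norm. The Stein factor is
\[
H=\sup_{0\le f\le1}\ \sup_{j\ge1}|\Delta g_f(j)|.
\]
If a random variable $W$ satisfies $|\E(\A g)(W)|\le\varepsilon\|\Delta g\|$ for all bounded $g$, then its total variation distance from $\pi$ is at most $\varepsilon H$. The main known bounds are the following.

\begin{itemize}
\item[1)] For the Poisson distribution, $H=(1-e^{-\lambda_1})/\lambda_1$; see Barbour, Holst and Janson (1992). In general, $H$ can be exponentially large. Barbour and Utev (1998, 1999) avoid this by bounding $\Delta g_f(j)$ only for large $j$, at the cost of a further error term.
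\item[2)] Suppose that
\begin{equation}\label{mono}
\mu_l:=c_l-c_{l+1}\ge0\quad(l\ge1),\qquad \mu:=\mu_1=\lambda_1-2\lambda_2>0.
\end{equation}
Barbour, Chen and Loh (1992) proved that
\begin{equation}\label{BCL}
H\le\min\Big\{1,\frac1\mu\Big(\frac1{4\mu}+\log^+(2\mu)\Big)\Big\}.
\end{equation}
\item[3)] If $\theta:=(v-m)/m<1/2$, then $H\le1/((1-2\theta)m)$. This was shown by Barbour and Xia (1999), who treated $\A$ as a perturbation of the Poisson operator.
\item[4)] If $f$ is restricted to indicators of half-lines, then under (\ref{mono}) the logarithm is not needed (Barbour and Xia (2000)). Daly (2017) has further bounds for these test functions.
\end{itemize}

The logarithm in (\ref{BCL}) passes into every estimate based on it, and the results in 1), 3) and 4) suggest that it might be an artefact of the proof. To our knowledge, this question has remained undecided. We show that the logarithm is necessary. With $\kappa=\sqrt{2/(\pi e)}$, the supremum of $H$ over all distributions satisfying (\ref{mono}) with a given $\mu$ is
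\begin{equation}\label{headline}
\Big(\frac{2\kappa}3+o(1)\Big)\frac{\log\mu}\mu,\qquad \mu\to\infty,\qquad \frac{2\kappa}3=0.3226\dots
\end{equation}
We also show that $\log\mu$ can be replaced, up to a constant factor, by the scale-free quantity $\log(ev/\mu)$, and we find the exact constant in that regime too. Logarithms are known to be necessary for Poisson process and multivariate Poisson approximation; see Brown and Xia (1995) and R\"ollin (2012). Our examples work because large clusters create a second coordinate inside $\Zp$.

The method starts from an idea of Upadhye, \v Cekanavi\v cius and Vellaisamy (2017). They write the differential equation for a PGF in several ways, read off a Stein operator from each, and regard the result as a perturbation of a simpler operator. Here one form of the equation gives the Markov generator used by Barbour, Chen and Loh. Another exhibits $\A$ as a perturbation of a convolution operator whose inverse is uniformly bounded. The upper bounds come from using the two together.

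Section 2 derives the operators and represents the solution of (\ref{stein}). Section 3 contains the perturbation argument. In Section 4, we prove matching upper and lower bounds and then consider a fixed cluster distribution. Throughout, $C$ and $c$ are positive absolute constants that may change from line to line.

\section{Stein Operators from the PGF}

\subsection{Three Forms of the Operator}

Differentiation gives $zG'(z)=G(z)\sum_lc_lz^l$. Comparing coefficients of $z^j$, multiplying by $g(j)$ and summing, we obtain $\pi(\A g)=0$ for bounded $g$. The same differential equation can be written as
\[
(1-z)G'(z)=G(z)\sum_{l\ge1}\mu_l(1-z^l)\qquad\text{or}\qquad zG'(z)=\big(m+(z-1)T(z)\big)G(z),
\]
where $T(z)=\sum_{k\ge0}T_kz^k$ and $T_k=\sum_{l>k}c_l$. Note that $T_0=m$ and $\sum_kT_k=v$. These two equations correspond to the following forms of $\A$.

\begin{proposition}
Let $g$ and $h$ be bounded functions on $\Zp$, and let $j\in\Zp$.

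(i) If $g(k)=h(k)-h(k-1)$ for $k\ge1$, then
\begin{equation}\label{gen}
(\A g)(j)=(\Lg h)(j):=\sum_{l\ge1}\mu_l\big(h(j+l)-h(j)\big)+j\big(h(j-1)-h(j)\big).
\end{equation}

(ii) If $v<\infty$, then
\begin{equation}\label{conv}
(\A g)(j)=\sum_{k\ge0}T_k\,\Delta g(j+k)+(m-j)g(j).
\end{equation}
\end{proposition}

\Proof For (i), substitute $c_l=\sum_{n\ge l}\mu_n$ in (\ref{stein}). For (ii), substitute $g(j+l)=g(j)+\sum_{k<l}\Delta g(j+k)$. In both cases, interchange the sums. \qed

\begin{lemma}\label{maxp}
If $g$ is bounded and $\|\A g\|\le1$, then $|g(k)|\le1/(k-m)$ for all $k>m$.
\end{lemma}

\Proof Let $M=\sup_{n\ge k}|g(n)|$. For $n\ge k$, we have $n|g(n)|\le mM+1$. Hence $kM\le mM+1$. \qed

By homogeneity, a bounded solution of $\A g=0$ vanishes above $m$. By downward induction, it vanishes on all of $\{1,2,\dots\}$. This is the uniqueness mentioned after (\ref{stein}).

\subsection{The Solution and Its Smoothness}

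From now on, (\ref{mono}) is assumed. Then
\[
m=\sum_ll\mu_l,\qquad v=\sum_l\frac{l(l+1)}2\mu_l,\qquad \mu\le m\le v.
\]
The operator $\Lg$ generates an immigration-death process with equilibrium distribution $\pi$. Batches of $l$ individuals arrive at rate $\mu_l$, and each individual dies at unit rate. Let $Z_j(t)$ be the population at time $t$ when $Z_j(0)=j$.

Fix $f:\Zp\to[0,1]$. We measure time by $u=\mu t$ and put
\[
f_u(j)=\E f(Z_j(t)),\qquad f_\infty=\pi(f).
\]
Each initial individual survives independently with probability $e^{-t}$, so
\begin{equation}\label{commute}
\Delta^kf_u(j)=e^{-kt}\,\E\Delta^kf(Z_j(t)).
\end{equation}
For $0\le a\le b\le\infty$, define
\begin{equation}\label{gab}
g_{a,b}(j+1)=-\frac1\mu\int_a^b\Delta f_u(j)\,du,\qquad j\in\Zp.
\end{equation}
The backward equation and (\ref{gen}) give $\A g_{a,b}=f_a-f_b$. In particular, $g_f=g_{0,\infty}$, which is the representation of Barbour, Chen and Loh (1992). By uniqueness, $g_{a,b}=g_{f_a}-g_{f_b}$, and therefore
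\begin{equation}\label{2H}
\Big|\int_a^b\Delta^2f_u(j)\,du\Big|\le2\mu H.
\end{equation}

The following estimates are standard; compare Deheuvels and Pfeifer (1986) and Barbour and Jensen (1989).

\begin{lemma}\label{smooth}
Let $0\le f\le1$. If $Y$ is Poisson with mean $\alpha$, then
\[
|\E\Delta^kf(Y)|\le C\alpha^{-k/2}\quad(k=1,2,3),\qquad |\E\Delta^2f(Y)|\le\kappa\alpha^{-1}+C\alpha^{-3/2}.
\]
If $Y$ is a sum of independent indicators with variance $\alpha$, then $|\E\Delta^2f(Y)|\le C/\alpha$.
\end{lemma}

\Proof In both cases, $Y$ is unimodal and its largest atom is at most $C\alpha^{-1/2}$. This gives $|\E\Delta f(Y)|\le C\alpha^{-1/2}$. For the higher differences, split $Y$ into $k$ independent parts with comparable variances; the bounds are trivial if $\alpha\le1$.

For Poisson $Y$, put $X=(Y-\alpha)/\sqrt\alpha$. Then
\[
|\E\Delta^2f(Y)|=\alpha^{-2}\big|\E\big(f(Y)-\tfrac12\big)\big((Y-\alpha)^2-Y\big)\big|\le\frac{\E|X^2-1|}{2\alpha}+\alpha^{-3/2}.
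\]
We have $\frac12\E|X^2-1|=\E(1-X^2)_+$. By the Berry--Esseen theorem, this differs by at most $C\alpha^{-1/2}$ from its value for a standard normal variable $\xi$, which is $\frac12\E|\xi^2-1|=\kappa$. \qed

The individuals that arrived singly and are alive at time $t$ form an independent Poisson summand of $Z_j(t)$. Its mean is $\mu(1-e^{-t})\ge ue^{-t}$. Thus (\ref{commute}) and Lemma \ref{smooth} give
\begin{align}
\|\Delta^kf_u\|&\le Ce^{-ku/(2\mu)}u^{-k/2},\qquad k=1,2,3,\label{crude}\\
\|\Delta^2f_u\|&\le\min\{2,\ \kappa u^{-1}+Cu^{-3/2}\}.\label{sharp}
\end{align}
Integrating (\ref{crude}), we get
\begin{equation}\label{gbounds}
\|g_{0,a}\|\le\frac{C\sqrt a}\mu,\qquad \|g_{b,\infty}\|\le\frac C{\sqrt b},\qquad \|\Delta^2g_{b,\infty}\|\le\frac C{\mu\sqrt b}.
\end{equation}
The logarithm in (\ref{BCL}) is the integral of $1/u$ over $[1,\mu]$. Our task is to decide how much of that interval can contribute to (\ref{gab}).

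\section{Solving the Stein Equation by Perturbation}

In this section, $v<\infty$. We regard (\ref{conv}) as a convolution operator acting on $\Delta g$, perturbed by the term $(m-j)g(j)$. The first step is to invert the convolution. The argument below is a discrete version of the use of Hardy's inequality for convex Volterra kernels; see Shea and Wainger (1975) and Gripenberg, Londen and Staffans (1990).

\begin{lemma}\label{hardy}
We have $1/T(z)=\sum_{k\ge0}r_kz^k$ with $\sum_k|r_k|\le C/m$.
\end{lemma}

\Proof Since $T_k=\sum_l\mu_l(l-k)_+$, we can write $T=\sum_l\mu_lF_l$, where
\[
F_l(z)=\sum_{k<l}(l-k)z^k=\frac l{1-z}-\frac{z(1-z^l)}{(1-z)^2}.
\]
Let $z=e^{i\omega}$ with $0<\omega\le\pi$, and put $x=1/\omega$. Then
\[
\operatorname{Re}F_l=\frac l2+\frac{\sin^2(l\omega/2)}{2\sin^2(\omega/2)},\qquad
\operatorname{Im}F_l=\frac{l\sin\omega-\sin l\omega}{4\sin^2(\omega/2)}\ge0.
\]
If $l\omega\le\pi$, then $\operatorname{Re}F_l\ge cl^2$. If $\omega\ge\pi/2$, then $\operatorname{Re}F_l\ge clx$. In the remaining case, $l\sin\omega\ge2l\omega/\pi>2$, and so $\operatorname{Im}F_l\ge clx$. Differentiating the two expressions for $F_l$ gives the second of the bounds
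\[
\operatorname{Re}F_l+\operatorname{Im}F_l\ge c\,l\min(l,x),\qquad |F_l'|\le C\,l\min(l,x)^2.
\]
With $w(x)=\sum_l\mu_ll^2x/(l+x)$, it follows that $|T|\ge cw(x)$ and $|T'|\le Cx^2w'(x)$. Hence
\[
\int_0^\pi\frac{|T'|}{|T|^2}\,d\omega\le C\int_{1/\pi}^\infty\frac{w'(x)}{w(x)^2}\,dx\le\frac C{w(1/\pi)}\le\frac Cm.
\]

Now $\operatorname{Re}T\ge m/2$ on the closed unit disc. Also, $T'$ belongs to the Hardy space of exponent one, because $F_l'$ has norm $O(l^2)$ there and $v<\infty$. So $(1/T)'$ belongs to this space as well. Hardy's inequality (Duren (1970)) states that $\sum_k|b_k|/(k+1)\le\frac12\int_{-\pi}^\pi|F(e^{i\omega})|\,d\omega$ for any $F=\sum_kb_kz^k$ in the space. Taking $F=(1/T)'$, we get $\sum_{k\ge1}|r_k|\le C/m$. Finally, $r_0=1/m$. \qed

The perturbation $(m-j)g(j)$ is not small. We control it by treating the early and the late parts of (\ref{gab}) separately.

\begin{proposition}\label{window}
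Let $0\le f\le1$ and $j\ge1$.

(i) Put $a=\mu^2/(m-j)^2$ if $j<m$, and $a=\infty$ otherwise. Then $|\Delta g_{0,a}(j)|\le C/m$.

(ii) For every $0<b<\infty$, we have $|m-j|\,|\Delta g_{b,\infty}(j)|\le Cv/(\mu\sqrt b)$.
\end{proposition}

\Proof (i) Let $g=g_{0,a}$, so that $\|\A g\|\le1$. For $k\ge m$, Lemma \ref{maxp} gives $|(k-m)g(k)|\le1$. For $j\le k<m$, (\ref{gbounds}) gives $|(k-m)g(k)|\le C(m-j)\sqrt a/\mu=C$. By (\ref{conv}), the function
\[
q(k)=\sum_{n\ge0}T_n\Delta g(k+n)
\]
is therefore bounded by $C$ for all $k\ge j$. Since $\Delta g(j)=\sum_{n\ge0}r_nq(j+n)$, the claim follows from Lemma \ref{hardy}.

(ii) Let $g=g_{b,\infty}$, so that $\A g=f_b-\pi(f)$. Subtracting (\ref{conv}) at $j$ from (\ref{conv}) at $j+1$, we obtain
\[
(m-j)\Delta g(j)=\Delta f_b(j)+g(j+1)-\sum_{k\ge0}T_k\Delta^2g(j+k).
\]
By (\ref{crude}) and (\ref{gbounds}), the right-hand side is at most $C(1+v/\mu)/\sqrt b$ in absolute value. \qed

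Take $b=(v/\mu)^2a$ in Proposition \ref{window}. Then
\begin{equation}\label{local}
\mu|\Delta g_f(j)|\le C+\Big|\int_a^{(v/\mu)^2a}\Delta^2f_u(j-1)\,du\Big|,
\end{equation}
where the integral is absent if $a=\infty$. Together with (\ref{crude}), this proves the following bound.

\begin{corollary}\label{logv}
Under (\ref{mono}), $H\le C\mu^{-1}\log(ev/\mu)$.
\end{corollary}

\begin{remark}
For the P\'olya--Aeppli distribution, $\lambda_l=\lambda(1-p)p^{l-1}$, condition (\ref{mono}) means that $p<1/2$. Corollary \ref{logv} gives
\[
H\le\frac C{\lambda(1-2p)}\log\frac e{1-2p}.
\]
This is of order $1/\lambda$ for every $p<1/2$, whereas the condition $\theta<1/2$ requires $p<1/5$.
\end{remark}

\section{Application to the Worst-Case Stein Factor}

\subsection{Matching Bounds}

We now state the main results. The first is an upper bound that holds for every distribution in the class.

\begin{theorem}\label{upper}
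Assume (\ref{mono}) with $\mu\ge1$, and let $\varrho=\min(v/\mu,\mu^{2/3})$. Then
\[
H\le\frac{\kappa\log\varrho+C\log(2+\log\varrho)}\mu.
\]
\end{theorem}

The second shows that the leading term is attained with only two batch sizes.

\begin{theorem}\label{lower}
Let $N\ge3$ and $\mu\ge N^3$. Take $\mu_1=\mu$, $\mu_N=\mu\log N$ and $\mu_l=0$ for all other $l$. Then, as $N\to\infty$, uniformly in $\mu$,
\[
H\ge(2\kappa-o(1))\frac{\log N}\mu.
\]
\end{theorem}

\begin{corollary}\label{main}
For $1\le R\le\infty$, let $H^*(\mu,R)$ be the supremum of $H$ over all distributions satisfying (\ref{mono}) with $\lambda_1-2\lambda_2=\mu$ and $v\le R\mu$. If $\min(R,\mu)\to\infty$, then
\[
H^*(\mu,R)=(\kappa+o(1))\,\frac{\log\min(R,\mu^{2/3})}\mu.
\]
In particular, $R=\infty$ gives (\ref{headline}).
\end{corollary}

\Proof The upper bound is Theorem \ref{upper}. For the lower bound, put $\varrho=\min(R,\mu^{2/3})$ and $N=\lfloor(\varrho/\log\varrho)^{1/2}\rfloor$. For large $\varrho$, we have $N^3\le\mu$, and the distribution in Theorem \ref{lower} has $v/\mu\le N^2\log N\le R$. Finally, $2\log N\sim\log\varrho$. \qed

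\begin{remark}
(i) The exponent $2/3$ comes from two restrictions. Batches of size $N$ separate the contributions of different times to (\ref{gab}) only while $u\le N^2$. Deaths within these batches smooth the distribution after the time has grown by a factor $\mu/N$. The two restrictions balance at $N=\mu^{1/3}$.

(ii) We have not computed the constant $C$. For moderate $\mu$, the explicit bound (\ref{BCL}) may be numerically better than Theorem \ref{upper}.
\end{remark}

\Proofof{Theorem \ref{upper}}
Fix $0\le f\le1$ and $j\in\Zp$, and write $D(u)=\Delta^2f_u(j)$. By (\ref{crude}) and (\ref{sharp}), the integral of $|D|$ outside $[1,\mu]$ is at most $C$. Combining this with (\ref{local}) when $v<\infty$, we find an interval $J\subset[1,\mu]$, possibly empty, such that
\begin{equation}\label{J}
\mu|\Delta g_f(j+1)|\le C+\Big|\int_JD(u)\,du\Big|,\qquad \int_J\frac{du}u\le2\log\varrho.
\end{equation}
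On $J$, we have $t=u/\mu\le1$.

Put $A=(2+\log\varrho)^2\ge4$. If $\sum_ll^2\mu_l\le A\mu$, then $v\le A\mu$, and Corollary \ref{logv} proves the theorem. Otherwise, let $N\ge2$ be the least integer such that $\sum_{l\le N}l^2\mu_l>A\mu$. Call a batch \emph{large} if its size is at least $N$, and put $\nu=\mu^{-1}\sum_{l\ge N}\mu_l>0$. We consider four ranges of $u$.

\smallskip
\emph{(a) The range $u\le1/\nu$.} Let $D^0$ be the analogue of $D$ for the process without large batches. A large batch has arrived by time $t$ with probability at most $\nu u$. Conditioning on the large batches and applying Lemma \ref{smooth} to the single arrivals, we get
\[
|D(u)-D^0(u)|\le\nu u\cdot C/u=C\nu.
\]
The reduced process has the same $\mu$, and its equilibrium variance is at most $A\mu$. By (\ref{2H}) and Corollary \ref{logv}, the integral of $D^0$ over any interval is at most $C\log A$ in absolute value. Hence
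\[
\Big|\int_{J\cap[0,1/\nu]}D(u)\,du\Big|\le C\log A.
\]

\emph{(b) The range $u\ge N^2$.} Let $Y$ be the number of individuals alive at time $t$ that came in batches of sizes $2,\dots,N$. Then $Y$ is compound Poisson with jumps at most $N$, and its variance satisfies
\[
s^2\ge e^{-2}t\sum_{l=2}^Nl^2\mu_l\ge cAu.
\]
Identity (\ref{conv}) does not require (\ref{mono}), so we can apply it to the distribution of $Y$. For bounded $F$, it gives
\[
\E(Y-\E Y)F(Y)=\sum_{k<N}T_k^Y\,\E\Delta F(Y+k),\qquad T_k^Y\ge0,\qquad\sum_{k<N}T_k^Y=s^2.
\]
Consequently, $|\E\Delta F(Y)|\le\|F\|/s+N\|\Delta^2F\|$.

Take $F(x)=\E\Delta f(x+Z_j(t)-Y)$. The variable $Z_j(t)-Y$ is independent of $Y$ and contains the single arrivals. Thus $\|F\|\le Cu^{-1/2}$ and $\|\Delta^2F\|\le Cu^{-3/2}$, and so
\[
|D(u)|\le\frac C{\sqrt A\,u}+\frac{CN}{u^{3/2}}.
\]
By (\ref{J}) and the choice of $A$, the integral of $|D|$ over $J\cap[N^2,\infty)$ is at most $C$.

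\smallskip
\emph{(c) The range $u\ge u_*:=\nu^{-1}\max(1,\mu/N)$.} The number $K$ of large batches arriving during $[0,t/2]$ is Poisson with mean $\nu u/2$. Hence $P(K<\nu u/4)\le8/(\nu u)$. Given their arrival times and sizes, the members of these batches survive to time $t$ independently, and each survival indicator has variance at least $ct$. If $K\ge\nu u/4$, the sum of these indicators has variance at least $cN\nu u^2/\mu$. We apply Lemma \ref{smooth} to this sum when $K\ge\nu u/4$, and to the single arrivals otherwise. This yields
\[
|D(u)|\le\frac{C\mu}{N\nu u^2}+\frac C{\nu u^2}\le\frac{Cu_*}{u^2}.
\]
So the integral of $|D|$ over $J\cap[u_*,\infty)$ is at most $C$.

\smallskip
\emph{(d) The remaining range.} The rest of $J$ lies between $\max(1,1/\nu)$ and $\min(N^2,u_*)$. The ratio of the second endpoint to the first is at most each of
\[
\nu N^2\le\frac1\mu\sum_ll^2\mu_l\le\frac{2v}\mu\qquad\text{and}\qquad\min\{N^2,\max(1,\mu/N)\}\le\mu^{2/3}.
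\]
It is therefore at most $2\varrho$. By (\ref{sharp}), this range contributes at most $\kappa\log\varrho+C$.

Adding the four contributions in (\ref{J}) completes the proof. \qed

\Proofof{Theorem \ref{lower}}
Put $B=\log N$, so that $m=\mu(1+BN)$ and $v\le BN^2\mu$. Let $I=[B,N^2/B^2]$. Proposition \ref{window}(ii), with $j=1$ and $b=N^2$, gives $\mu|\Delta g_{N^2,\infty}(1)|\le C$. By (\ref{sharp}), the set $[0,N^2]\setminus I$ contributes at most $C\log(eB)$. Hence, for every $0\le f\le1$ and all large $N$,
\begin{equation}\label{reduce}
\mu H\ge\int_I\Delta^2f_u(0)\,du-C\log(eB).
\end{equation}

\emph{The test function.} Fix a smooth, compactly supported $\psi:\mathbb R\to[-1,1]$. Below, constants may depend on $\psi$. For integers $n$, put
\[
t_n=\frac n{B\mu},\qquad x_n=m(1-e^{-t_n}),\qquad w_n=\sqrt{n/B},
\]
and define
\[
f(x)=\frac12+\frac12\sum_{B^2/2\le n\le2N^2/B}\psi\Big(\frac{x-x_n}{w_n}\Big).
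\]
Uniformly over these $n$, we have $x_n\sim nN$, $x_{n+1}-x_n\sim N$ and $w_n=o(N)$. For large $N$, the summands therefore have disjoint supports, and $0\le f\le1$. Near $x_n$, we have $|\Delta^2f|\le C/w_n^2$, so
\begin{equation}\label{envelope}
|\Delta^2f(x)|\le C\min(1/B,\ BN/x),\qquad x\in\Zp.
\end{equation}
We claim that, with $\xi$ standard normal,
\begin{equation}\label{claim}
u\,\Delta^2f_u(0)\longrightarrow\tfrac12\E\psi''(\xi)
\end{equation}
uniformly in $u\in I$ and $\mu\ge N^3$. It suffices to prove this along an arbitrary sequence of admissible triples $(N,\mu,u)$ with $N\to\infty$. Along such a sequence, $u\to\infty$, and $t=u/\mu$ satisfies $Nt\le B^{-2}$.

\smallskip
\emph{Convergence in distribution.} Write $Z=Z_0(t)=Y+S$, where $Y$ and $S$ count the survivors from batches of sizes $1$ and $N$, respectively. Then $Y$ is Poisson with mean $\mu(1-e^{-t})\sim u$. The number $K$ of batches of size $N$ is Poisson with mean $Bu$.

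Given $K$, the ages of these batches are independent and uniform on $[0,t]$. Hence $\E(S\mid K)=KN\vartheta(t)$, where $\vartheta(t)=(1-e^{-t})/t$. The number of deaths in one batch has second moment at most $Nt+(Nt)^2\le2B^{-2}$. Therefore,
\[
\E\big(S-KN\vartheta(t)\big)^2\le2u/B=o(u).
\]
Next, $x_K=\mu(1-e^{-t_K})+KN\vartheta(t_K)$ and $|\vartheta'|\le1$, so
\[
|x_K-\E Y-KN\vartheta(t)|\le(1+KN/\mu)\,|K/B-u|.
\]
Here $\E(KN/\mu)\le1/B$ and $\E(K/B-u)^2=u/B$. It follows that $(Z-x_K-Y+\E Y)/\sqrt u\to0$ in probability. Since also $w_K^2/u\to1$ in probability, $(Z-x_K)/w_K$ converges in distribution to $\xi$.

With probability tending to one, $K$ is one of the indices in the definition of $f$, and $|Z-x_K|\le N/4$. On this event, only the $K$th summand affects $\Delta^2f(Z)$, and
\[
\Delta^2f(Z)=\frac1{2w_K^2}\Big(\psi''\Big(\frac{Z-x_K}{w_K}\Big)+O(1/w_K)\Big).
\]
Thus $u\Delta^2f(Z)$ converges in distribution to $\frac12\psi''(\xi)$.

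\smallskip
\emph{Convergence of expectations.} By (\ref{envelope}), $u|\Delta^2f(Z)|\le C$ on the event $\{Z\ge BNu/2\}$. Since $\E Z\sim BNu$ and $\operatorname{Var}Z\le2BN^2u$, the complement has probability at most $C/(Bu)$. By (\ref{envelope}) again, it contributes at most $C/B^2$ to $u\E|\Delta^2f(Z)|$. As $e^{-2t}\to1$, the claim (\ref{claim}) now follows from (\ref{commute}).

\smallskip
Finally, $\int_Idu/u\sim2\log N$. So (\ref{reduce}) and (\ref{claim}) give
\[
\liminf_{N\to\infty}\ \inf_{\mu\ge N^3}\frac{\mu H}{\log N}\ge\E\psi''(\xi)=\E(\xi^2-1)\psi(\xi).
\]
The supremum of the right-hand side over $\psi$ is $\E|\xi^2-1|=2\kappa$. \qed

\subsection{A Fixed Cluster Distribution}

Suppose now that $\lambda_l=\lambda p_l$, where the sequence $(p_l)$ is fixed, $lp_l$ is nonincreasing and $p_1>2p_2$. Write $H(\lambda)$ for the Stein factor. If $\sum_ll^2p_l<\infty$, then $H(\lambda)=O(1/\lambda)$ by Corollary \ref{logv}. The next result shows that no moment of lower order gives any improvement on the order of (\ref{BCL}).

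\begin{proposition}\label{fixed}
Let $\varepsilon(\lambda)>0$ tend to zero as $\lambda\to\infty$. There is a sequence $(p_l)$ as above such that $\sum_ll^sp_l<\infty$ for every $s<2$ and
\[
\limsup_{\lambda\to\infty}\frac{\lambda H(\lambda)}{\varepsilon(\lambda)\log\lambda}=\infty.
\]
\end{proposition}

The proof adapts the classical construction of a function whose image under the heat operator is bounded while its second derivative is not.

\medskip
\Proof We choose integers $1=N_1<N_2<\cdots$ inductively, with $N_k\ge2N_{k-1}^2$. Put $\mu_l=\lambda N_k^{-2+1/k}$ if $l=N_k$, and $\mu_l=0$ otherwise. This defines $(p_l)$. The moment condition holds because $\sum_ll^s\mu_l<\infty$ for every $s<2$.

Fix $k\ge2$. Take $N=N_k$, $d=N_{k-1}$ and $\lambda=N^4$, and set
\[
\beta=\sum_{l\le d}l\mu_l,\qquad V=\beta+\sum_{l\le d}l^2\mu_l,\qquad\tau=V/\mu_N.
\]
Then $V=\lambda V_k$, where $V_k\ge2$ depends only on $N_1,\dots,N_{k-1}$. We also have
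\[
\tau=V_kN^{2-1/k}\ge d^2,\qquad V\ge N^4,\qquad\sum_{l>N}\mu_l\le V/N^2.
\]
Let $\mathcal R$ be the set of powers of $4$ in $[4\sqrt\tau,N/20]$. If $N$ is chosen large enough, then $|\mathcal R|\ge c(\log N)/k$.

For functions on $\mathbb Z^2$, define
\[
\begin{split}
(\Lg_0U)(x,n)={}&\sum_{l\le d}\mu_l\big(U(x+l,n)-U(x,n)\big)+\beta\big(U(x-1,n)-U(x,n)\big)\\
&+\mu_N\big(U(x,n+1)-U(x,n)\big).
\end{split}
\]
This operator annihilates $x^2-\tau n$. Fix a smooth $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
\[
U_r(x,n)=(x^2-\tau n)\,\chi(x/r)\,\chi(\tau n/r^2),\qquad U=\sum_{r\in\mathcal R}U_r.
\]
We have $|\partial_x^2U_r|\le C$ and $|\partial_nU_r|\le C\tau$. The first-order terms in $x$ cancel by the choice of $\beta$, so Taylor's formula gives $|\Lg_0U_r|\le CV$. Moreover, $\Lg_0U_r$ vanishes unless
\[
r/2\le\max\big(|x|,\sqrt{\tau|n|}\big)\le3r.
\]
At each point, this holds for at most two $r\in\mathcal R$. Hence $|\Lg_0U|\le CV$.

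Let $j_0=\lceil\beta\rceil$. For $j=j_0+nN+x$ with $-N/2\le x<N/2$, define $h(j)=U(x,n)$. Since $U$ vanishes for $|x|>N/10$ and $d\le N/80$, we have, for $j\in\Zp$,
\[
(\Lg h)(j)=(\Lg_0U)(x,n)+(j-\beta)\big(h(j-1)-h(j)\big)+\sum_{l>N}\mu_l\big(h(j+l)-h(j)\big).
\]
Here $\|h\|\le CN^2$ and $\|\Delta h\|\le CN$, and $h(j)=0$ unless $|j-\beta|\le CN^3$. It follows that $\|\Lg h\|\le CV$.

By (\ref{gen}) and uniqueness, $g(j)=h(j)-h(j-1)$ is the bounded solution of (\ref{stein}) for the test function $\Lg h$. Also, $\Delta g(j_0)=2|\mathcal R|$. Therefore,
\[
\lambda H(\lambda)\ge\frac{c\lambda|\mathcal R|}V\ge\frac{c\log\lambda}{kV_k},\qquad\lambda=N_k^4.
\]
It remains to choose each $N_k$ so large that, in addition, $\varepsilon(N_k^4)\le1/(k^2V_k)$. \qed

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Barbour, A. D., Chen, L. H. Y. and Loh, W.-L. (1992). Compound Poisson approximation for nonnegative random variables via Stein's method. \emph{Ann. Probab.} \textbf{20}, 1843--1866.
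\item Barbour, A. D. and Chryssaphinou, O. (2001). Compound Poisson approximation: a user's guide. \emph{Ann. Appl. Probab.} \textbf{11}, 964--1002.
\item Barbour, A. D., Holst, L. and Janson, S. (1992). \emph{Poisson Approximation}. Oxford University Press.
\item Barbour, A. D. and Jensen, J. L. (1989). Local and tail approximations near the Poisson limit. \emph{Scand. J. Statist.} \textbf{16}, 75--87.
\item Barbour, A. D. and Utev, S. (1998). Solving the Stein equation in compound Poisson approximation. \emph{Adv. Appl. Probab.} \textbf{30}, 449--475.
\item Barbour, A. D. and Utev, S. (1999). Compound Poisson approximation in total variation. \emph{Stochastic Process. Appl.} \textbf{82}, 89--125.
\item Barbour, A. D. and Xia, A. (1999). Poisson perturbations. \emph{ESAIM Probab. Statist.} \textbf{3}, 131--150.
\item Barbour, A. D. and Xia, A. (2000). Estimating Stein's constants for compound Poisson approximation. \emph{Bernoulli} \textbf{6}, 581--590.
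\item Brown, T. C. and Xia, A. (1995). On Stein--Chen factors for Poisson approximation. \emph{Statist. Probab. Lett.} \textbf{23}, 327--332.
\item Daly, F. (2017). On magic factors in Stein's method for compound Poisson approximation. \emph{Electron. Commun. Probab.} \textbf{22}.
\item Deheuvels, P. and Pfeifer, D. (1986). A semigroup approach to Poisson approximation. \emph{Ann. Probab.} \textbf{14}, 663--676.
\item Duren, P. L. (1970). \emph{Theory of $H^p$ Spaces}. Academic Press.
\item Gripenberg, G., Londen, S.-O. and Staffans, O. (1990). \emph{Volterra Integral and Functional Equations}. Cambridge University Press.
\item R\"ollin, A. (2012). On the optimality of Stein factors. In \emph{Probability Approximations and Beyond}, 61--72. Springer.
\item Shea, D. F. and Wainger, S. (1975). Variants of the Wiener--L\'evy theorem, with applications to stability problems for some Volterra integral equations. \emph{Amer. J. Math.} \textbf{97}, 312--343.
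\item Upadhye, N. S., \v Cekanavi\v cius, V. and Vellaisamy, P. (2017). On Stein operators for discrete approximations. \emph{Bernoulli} \textbf{23}, 2828--2859.
\end{list}

\end{document}
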